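# Chvátal's theorem for Berge Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all degree sequences that force a Berge Hamilton cycle in an $n$-vertex $r$-uniform hypergraph, for every $r\ge3$ and $n\ge\max\{2r+3,n_0\}$, where $n_0$ is an absolute constant. This solves a problem of Salia in that range, and the bound $2r+3$ is best possible for our characterisation. Salia's conjectured Chvátal-type condition turns out to be sufficient for $r=3$ and large $n$, and insufficient for every $r\ge4$.

## 1. Introduction

An *$r$-graph* is a simple $r$-uniform hypergraph. It is *Hamiltonian* if it has a cyclic ordering $v_1,\dots,v_n$ of its vertices and distinct edges $h_1,\dots,h_n$ with $v_i,v_{i+1}\in h_i$. Degree sequences are nondecreasing. An $r$-graph $H$ *majorises* $d=(d_1,\dots,d_n)$ if $d_i(H)\ge d_i$ for all $i$. The sequence $d$ is *$r$-Hamiltonian* if every $r$-graph that majorises it is Hamiltonian. Put
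$$c(t)=\binom t{r-1},\qquad \Delta_t=c(n-t-1)+t\binom{t-1}{r-2}.$$

**Previous results.** Chvátal [3] characterised the $2$-Hamiltonian sequences. For $r\ge3$, Kostochka, Luo and McCourt [6] found the exact minimum degree threshold. Salia [7] gave the following Pósa-type condition for $n>2r$: $d_i>i$ for $i<r$, $d_i>c(i)$ for $r\le i<n/2$, and $d_{n/2-1}>c(n/2-1)+1$ if $n$ is even. Later work gives a stability theorem [8], a Fan-type theorem for $r=3$ [2], and a random analogue of Salia's theorem [9]. An asymptotic Chvátal-type codegree condition for tight cycles appears in [10].

Salia asked for a necessary and sufficient condition, and remarked that it is challenging even to conjecture one. Salia did conjecture that the following conditions suffice for $n>2r$.

- **(S1)** $d_i>i$ for $i<r$.
- **(S2)** For $r\le i<n/2$, if $d_i\le c(i)$ then $d_{n-i}>c(n-i-1)$.
- **(S3)** For even $n$, if $d_{n/2-1}\le c(n/2-1)+1$ then $d_{n/2+1}>c(n/2-2)+(n/2+1)\binom{n/2-2}{r-2}$.

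**New results.** Let $k\ge1$, $0\le b\le k$ and $k+b<n$. Partition $n$ vertices into $A,B,C$ with $|A|=k$ and $|B|=b$. The edges of $M(k,b)$ are the $r$-subsets of $B\cup C$ and the $r$-subsets of $B\cup\{a\}$ for $a\in A$.

Adding any $k-b$ edges to $M(k,b)$ leaves it non-Hamiltonian. Indeed, on an oriented Hamilton cycle, all $k$ vertices of $A$ and at least one vertex of $C$ would be followed by a vertex of $B$ or left through an added edge.

**Theorem 1.** There is an absolute constant $n_0$ such that the following holds for $r\ge3$ and $n\ge\max\{2r+3,n_0\}$. The degree sequence of every non-Hamiltonian $n$-vertex $r$-graph is majorised by one of:

- **I.** $M(k,0)$ plus $k$ edges, where $1\le k\le r+1$;
- **II.** $M(k,k)$, where $r\le k<n/2$;
- **III.** $M(k,k-1)$ plus one edge, where $r+1\le k\le n/2$.

**Corollary 2.** For such $n$ and $r$, a sequence $d$ is $r$-Hamiltonian if and only if none of the following holds.

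1. For some $1\le k\le r+1$, there are $k$ distinct $r$-subsets of $[n]$, each meeting $[k]$, that cover each $i\le k$ at least $d_i$ times and each $i>k$ at least $d_i-c(n-k-1)$ times.
2. For some $r\le k<n/2$, we have $d_k\le c(k)$, $d_{n-k}\le c(n-k-1)$ and $d_n\le\Delta_k$.
3. For some $r+1\le k\le n/2$, the sequence $d$ exceeds the degree sequence of $M(k,k-1)$ in at most $r$ positions, and by one in each.

*Proof.* Majorisation by types I, II, III implies 1, 2, 3 respectively, and the converse is clear for 1 and 2. Suppose 3 holds. If at least two of the positions lie in $[k]$, add an edge through all the positions to obtain type III. Otherwise 2 holds with $k-1$, because
$$c(n-k-1)+k\binom{k-2}{r-2}+1\le\Delta_{k-1}\qquad(r+1\le k\le n/2).\tag{1}$$
This inequality is equivalent to $\binom{k-2}{r-2}<\binom{n-k-1}{r-2}$. ∎

For fixed $r$, condition 1 involves a search of bounded size. Section 9 applies the theorem to Salia's conjecture, shows that $2r+3$ is sharp, and shows that recognition is coNP-hard when $r$ may grow. We do not compute $n_0$, and we do not characterise the sequences for $n\le2r+2$.

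The proof uses a closure in the spirit of Bondy and Chvátal [1] (see also [5]), Pósa's rotations, and an insertion move from [7]. Lemma 3 refines Salia's endpoint estimate. No result of [7] is assumed.

## 2. Closure

In Sections 2–8, $H$ is a non-Hamiltonian $r$-graph on $V$, and $n=|V|\ge2r+3$ is large. All implied constants are absolute. Put
$$s=\lfloor(n-1)/2\rfloor\ge r+1,\qquad \varphi(t)=\max\{t,c(t)\}.$$
Thus $\varphi(t)=t$ for $t\le r$ and $\varphi(t)=c(t)$ for $t\ge r$.

Take a maximal graph $G$ on $V$ such that $H\cup G$ has no Berge Hamilton cycle. Add all $r$-cliques of $G$ to $H$. This creates no Hamilton cycle, since such an edge can be replaced on a cycle by a pair of $G$.

From now on, *edge* and the degree $d(v)$ refer to $H$. *Adjacent*, *neighbour* and *clique* refer to $G$. Write $\Gamma(v)$ and $\Gamma[v]$ for the open and closed neighbourhoods in $G$. Let $B$ be the set of *universal* vertices, those adjacent to all others, and put $b=|B|$.

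A *link* is an edge or an adjacent pair. A *path* means a Berge Hamilton path $P=v_1h_1v_2\cdots h_{n-1}v_n$ of $H\cup G$. Its *gap* $i$ has *tail* $v_i$ and *head* $v_{i+1}$, and carries $h_i$. The path is *normal* if $h_i$ is the pair $v_iv_{i+1}$ whenever that pair is adjacent. By maximality, any two nonadjacent vertices are the ends of a normal path.

A link is *free* for $P$ if it is an adjacent pair or an edge unused by $P$. No free link contains both ends. For an end $v$, let $N_P(v)$ be the set of other vertices in free links at $v$.

If $e$ is a free link containing $v_1,v_{i+1}$, or if $e=h_i$ contains $v_1$, then *rotation* gives the path
$$v_i\cdots v_1\,e\,v_{i+1}\cdots v_n.$$

We use three facts.

**(F1)** If $x,y$ are nonadjacent, a normal $x$–$y$ path uses every edge containing both. Hence fewer than $n$ edges contain both, and no edge contains exactly one nonadjacent pair. Moreover, at most two edges through $x,y$ have all their nonadjacent pairs inside a triple, since such an edge must be the first or last link. In particular, if $r=3$, at most two edges contain $x,y$.

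**(F2)** Nonadjacent $x,y$ satisfy $d_G(x)+d_G(y)\le n-1$. Otherwise some gap of an $x$–$y$ path has its head adjacent to $x$ and its tail adjacent to $y$, giving a Hamilton cycle.

**(F3)** The set $V\setminus B$ cannot be partitioned into at most $b$ Berge paths with distinct links, since $B$ would join them into a Hamilton cycle. So deleting $B$ from a path leaves exactly $b+1$ nonempty *pieces*, and $b\le s$.

## 3. Counting edges at an end

Let $P$ be a normal path with first vertex $u$. Let $\mathcal E$ be a set of edges containing $u$, and put $I=\{i:h_i\in\mathcal E\}$. Let $J\supseteq I$ be a set of $t$ gaps, and let $p$ be a gap with $1,\dots,p-1\in J$. Put
$$Z=\{u\}\cup\{v_{i+1}:i\in J\}.$$
Let $p'=p$ if $p\in J$, and $p'=p-1$ otherwise.

A *reshuffle* is a path obtained from $P$ by reordering $v_1,\dots,v_{p'}$ and changing the first $p'$ links, with all new links taken from $\mathcal E$. We count $P$ itself as a reshuffle. An *insertion* is a path with vertex order
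$$v_{p+1},\dots,v_l,\ v_1,\dots,v_p,\ v_{l+1},\dots,v_n\qquad(l\in I,\ l>p)$$
whose links lie in $\mathcal E\cup\{h_i:i\ne p\}$.

Call $(\mathcal E,J,p)$ *admissible* if it is as above, there is no insertion, and in every reshuffle all free links at the first vertex lie in $Z$. Admissibility passes to subsets of $\mathcal E$.

**Lemma 3.** Let $(\mathcal E,J,p)$ be admissible.

**(a)** If $p=1$, then for some $m\ge0$ one can delete from $Z$ the heads of $m$ gaps of $I$ so that the remaining set contains every member of $\mathcal E$ not carried by these gaps.

**(b)** If $p\in J$ or $I\ne J$, then $|\mathcal E|\le\varphi(t)$. In all cases $|\mathcal E|\le\varphi(t)+1$.

**(c)** Suppose $t\ge r$ and $w\in B$. If $X\subseteq V\setminus B$ contains $v_1,\dots,v_p$ and the tails of all gaps in $J$, then
$$\sum_{e\in\mathcal E,\ w\in e}\frac1{|e\cap X|}\le\binom{t-1}{r-2}.$$

**(d)** If $t\le r-1$ and $|\mathcal E|\ge t$, then $|\mathcal E|=t$. Moreover, either $I=J$, or $p\ge2$ and $I=J\setminus\{1\}$.

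*Proof.* Call a member of $\mathcal E$ *outer* if it is not contained in $Z$. Outer edges are used by $P$. We have:

$(*)$ If $h_i$ is outer and $i\le p$, then no unused member of $\mathcal E$ contains $v_{i+1}$.

Otherwise rotation gives a reshuffle that starts at $v_i$ and leaves $h_i$ free.

Let $Y=\{v_{l+1}:l\in I,\ l>p\}$. The *pool* is $\mathcal E\setminus\{h_l:l>p\}$.

**(a)** A pool edge meeting $Y$ would give an insertion. Delete $Y$ from $Z$, and also delete $v_2$ if $h_1$ is outer. Now use $(*)$.

**(b)** If $p=1$, then (a) and convexity give $|\mathcal E|\le c(t-m)+m\le\varphi(t)$. Let $p\ge2$. The second assertion follows from the first by removing one used edge from $\mathcal E$. So assume that $p\in J$ or $I\ne J$, and suppose $|\mathcal E|>\varphi(t)$.

Some member of $\mathcal E$ is unused, so $t\ge r-1$. If $t=r-1$, then $Z$ is the only unused member and $I=J$. Then $h_1$ is outer, contrary to $(*)$. Hence $t\ge r$.

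*No pool edge is outer.* Suppose $h_i$ is outer with $i\le p$. By $(*)$, $|\mathcal E|\le c(t-1)+|I|$. Since $c(t)-c(t-1)\ge t-1$, we get $I=J$, and every $r$-subset of $Z-v_{i+1}$ containing $u$ is an unused member of $\mathcal E$. In particular $p\in J$, and any two vertices of $Z-v_{i+1}$ lie in an unused member. By $(*)$, $h_i$ is the only outer pool edge.

If $i<p$, take an unused $e\in\mathcal E$ containing $v_i,v_{i+2}$, and form
$$v_{i+1}\,h_{i+1}\,v_1\cdots v_i\,e\,v_{i+2}\cdots v_n.$$
If $i=p$, then $h_{p-1}$ is used and lies in $Z$, so it contains $v_{p+1}$. Move it to gap $p$ and put an unused member on gap $p-1$. In either case we get a reshuffle in which $h_i$ is free and contains the first vertex, a contradiction.

*There is an insertion.* Put $m=|Y|$ and $\rho=1+|I\cap[p-1]|$. Our assumption gives $\rho+m\le t$. The pool has at least $c(t)+1-m$ members. So $m\ge1$, and the pool misses at most $m-1$ of the $r$-subsets of $Z$ containing $u$.

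It suffices to find distinct pool edges covering $\rho$ pairs: the pairs $v_iv_{i+1}$ with $i\in I$, $i<p$, and one pair $v_py$ with $y\in Y$. If $y=v_{l+1}$, the edge $h_l$ then joins $v_l$ to $u$.

Suppose $r\ge4$. Each pair in $Z$ lies in at least $t-2$ of the $r$-subsets of $Z$ containing $u$. For two distinct pairs, at least $t-1$ of these subsets contain one or both. So some $v_py$ lies in a pool edge: if $m=1$ nothing is missing, and if $m\ge2$ we use $t-1>m-1$. This settles $\rho=1$. If $\rho\ge2$, each pair lies in at least $t-1-m\ge1$ pool edges, and any two pairs together in at least $t-m\ge\rho$. Hall's theorem applies.

Suppose $r=3$. One of the $m$ triples $\{u,v_p,y\}$ is in the pool. It differs from every $h_i$ with $i<p$, unless $p=2$ and it equals $h_1$. In that case $uv_2$ lies in at least $t-m\ge\rho=2$ pool edges, so we can replace $h_1$ on gap 1.

This insertion contradicts admissibility.

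**(c)** The gap with head $w$ lies in $J\setminus I$. If $r=3$, the third vertex of an edge through $u,w$ is adjacent to $u$ by (F1). It lies in $Z$, so there are at most $t-1$ such edges. If $p=1$, then (a) and convexity bound their number by $\binom{t-1-m}{r-2}+m\le\binom{t-1}{r-2}$, since $m\le t-1$.

Let $r\ge4$ and $p\ge2$. Used edges, and edges containing $v_2$, contribute at most $1/2$ each. At least $t-2$ of the $\binom{t-1}{r-2}$ $r$-subsets of $Z$ through $u,w$ contain $v_2$.

If $h_1$ is not outer, there are at most $t-2$ outer edges, and the edges inside $Z$ contribute at most $\binom{t-1}{r-2}-(t-2)/2$. If $h_1$ is outer, the unused edges contribute at most $\binom{t-1}{r-2}-(t-2)$ by $(*)$, and the used edges at most $(t-1)/2\le t-2$. Both cases give the bound.

**(d)** This is clear if every member of $\mathcal E$ is used. Otherwise $t=r-1\ge2$ and $Z$ is the only unused member. If $p=1$, then (a) gives $m=0$ and $|\mathcal E|=1<t$. So $p\ge2$, and $1\notin I$ by $(*)$. The claim follows. ∎

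## 4. The critical index

Call $t\in[s]$ *thin* if $d_t(H)\le\varphi(t)$ and, in case $t\ge r$, every universal vertex has degree at most $\Delta_t$. **Let $k$ be the least thin integer, or $k=s+1$ if there is none.**

**Lemma 4.** If $v$ is an end of a path $P$, then $|N_P(v)|\le n-k-1$. If equality holds, every vertex outside $N_P(v)\cup\{v\}$ has degree at most $\varphi(k)$.

*Proof.* Consider the paths ending at $v$ that use no edge through $v$ which is unused by $P$. Let $R$ be the set of their first vertices, and put $t=|R|$. Then $R$ is disjoint from $N_P(v)\cup\{v\}$.

For $u\in R$, take such a path from $u$ and make it normal. Let $\mathcal E$ consist of all edges at $u$. Let $J$ be the set of gaps with tail in $R$, and let $p\in J$ be the first gap with head outside $R$.

Rotations, reshuffles and insertions introduce only free links at the first vertex, and these avoid $v$. So the resulting paths also start in $R$. It follows that $I\subseteq J$ and that the triple is admissible.

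By Lemma 3(b), $d(u)\le\varphi(t)$. If $t\ge r$, summing Lemma 3(c) over $u\in R$ with $X=R$ gives $d(w)\le\Delta_t$ for all $w\in B$. Thus $t$ is thin or $t>s$. Hence $t\ge k$, and both assertions follow. ∎

In particular, every nonuniversal $v$ satisfies
$$d_G(v)\le n-k-1,\qquad d(v)<c(n-k-1)+n.\tag{2}$$

Put $q=\max\{s,n-k-1\}$, and call $v$ *big* if $d(v)>c(q)$.

**Lemma 5.** Theorem 1 holds for $H$ if $k<r$ and no vertex is big. It also holds if $k\ge r$ and every big vertex is universal.

*Proof.* If $k<r$, use type I with $k$ added edges that all contain $A$.

Let $r\le k\le s$. Every vertex lies in a clique of size $b+1$, so $c(b)\le d_1(H)\le c(k)$. Hence $b\le k$, and $M(k,k)$ majorises $H$.

Let $k=s+1$. We obtain a contradiction by showing that $s$ is thin. Certainly $d_s(H)\le c(s)$. Fix $w\in B$ and put $\delta=s-b$. For an edge through $w$ that is not inside $B$, share unit weight equally among its nonuniversal vertices.

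For $u\notin B$, take a normal path $P$ from $u$. Then $B\subseteq N_P(u)$ and $|N_P(u)|\le s$. So unused edges give $u$ weight at most
$$\gamma=\sum_{i\ge1}\frac1i\binom\delta{i-1}\binom{b-1}{r-1-i}
=\frac{c(s)-c(b-1)}{\delta+1}
=\frac1{\delta+1}\sum_{i=0}^{\delta}\binom{s-1-i}{r-2}.$$
Used edges lie on the $n-1-2b$ gaps avoiding $B$, and each gives $u$ at most $1/2$. If $r=3$, none of them contains $w$, by (F1).

Put $E=0$ if $r=3$, and $E=(n-b)(n-1-2b)/2$ otherwise. Then
$$d(w)\le c(b-1)+(n-b)\gamma+E=c(s)+(n-s-1)\gamma+E.$$
With $\beta=\binom{s-1}{r-2}\ge\gamma$, we have
$$\Delta_s=c(s)+(n-s-1)\beta+\mathbf 1_{2\mid n}\binom{s-1}{r-3}.$$
So $d(w)\le\Delta_s$ if $r=3$.

Let $r\ge4$. If $\delta=0$, then $E=0$ for odd $n$, and $E=(s+2)/2\le\binom{s-1}{r-3}$ for even $n$. If $\delta\ge1$, use $\binom{s-1-i}{r-2}\le\beta(1-\frac i{s-1})$ and $\beta\ge\binom{s-1}2$ to get
$$(n-s-1)(\beta-\gamma)\ge\delta s(s-2)/4\ge3\delta n/2\ge E.$$
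In each case $d(w)\le\Delta_s$. ∎

## 5. A big vertex gives a large clique

**Lemma 6.** Let $v$ be big, and suppose $v\notin B$ or $k<r$. Then $k\le n/2$. Moreover:

**(a)** If $r\ge4$ or $k<n/5$, then $v$ lies in a clique of size $n-k$.

**(b)** If $r=3$ and $k\ge n/5$, then $d_G(v)=n-k-1$, and there are $O(\sqrt n)$ adjacent pairs between $V\setminus\Gamma[v]$ and $\Gamma[v]\setminus B$.

*Proof.* Define a set $D\ni v$ as follows.

- If $k<r$, delete from $V$ the $k$ vertices of smallest degree.
- If $k\ge r\ge4$, take a normal path $P$ ending at $v$, and put $D=N_P(v)\cup\{v\}$.
- If $k\ge r=3$, put $D=\Gamma[v]$.

Put $A=V\setminus D$. Let $\lambda$ count the edges through $v$ that meet $A$, and let $\nu$ count the nonadjacent pairs in $D$.

In the first case $\lambda\le k^2$. In the second, $\lambda<n<\binom{q-1}2\le c(q)-c(q-1)$. So $|D|-1\ge q$, and Lemma 4 gives $|D|=n-k=q+1$ and $k\le n/2$. Whenever $|D|=q+1$, fewer than $\lambda$ of the $r$-subsets of $D$ containing $v$ are missing from $H$, since $v$ is big.

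*Case $r\ge5$.* Every pair in $D$ lies in at least $\binom{q-2}{r-3}-\lambda$ edges. If $k\ge r$ or $r=5$, this is at least $\binom{q-2}2-n$. Otherwise $q\ge r+3$, and it is at least $\binom{q-2}3-n^2$. Both bounds exceed $n$, so $D$ is a clique by (F1).

*Case $r=4$.* Each pair $vx$ in $D$ lies in more than $n$ edges, so $v$ is adjacent to all of $D-v$. By (F1), each nonadjacent pair in $D$ lies in at least $|D|-5$ missing sets through $v$. Each such set contains at most three nonadjacent pairs. Hence $\nu=O(1)$, and $\nu=0$ if $\lambda\le|D|-5$.

This settles $k<r$. For $k\ge r$, the $\lambda$ edges lie on gaps of $P$ that meet $A$ or are nonadjacent pairs of $D$. So $\lambda\le2k+\nu$, which settles $k<n/5$.

*Case $r=3$, $k<n/5$.* If $k\ge3$, put $a=|A|\ge k$. By (F1), $d(v)\le c(n-1-a)+2a$. This convex function of $a$ is at most $c(n-k-1)$ at both $a=k+1$ and $a=n-1$. So $a=k$ and $\lambda\le2k$. If $k<3$, then again $\lambda\le2k$, and $v$ is adjacent to all of $D-v$ by (F1).

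Each nonadjacent pair $xy$ in $D$ gives a missing triple $vxy$, so $\nu<2k$. Such a pair would have $d_G(x)+d_G(y)\ge2(n-k-1)-2k\ge n$, contrary to (F2).

*Case $r\in\{3,4\}$, $k\ge n/5$.* Here $D=\Gamma[v]$. We show that $\lambda=O(\sqrt n)$. For $r=3$, (F1) gives $\lambda\le2n$ and
$$c(q)<d(v)\le c(|D|-1)-\nu+\lambda.\tag{3}$$
So for both values of $r$ we have $k\le|A|\le k+O(1)$ and $\nu=O(n)$. Put $C=D\setminus B$. By (2), there are $O(n)$ adjacent pairs between $A$ and $C$.

Let $t=k-\lceil\sqrt n\rceil$, and let $L$ be a large constant. By (F1), a vertex $a$ lies in $O(n^{r-2})$ edges not inside $\Gamma[a]$. At most $2n$ of these contain a given $w\in B$, and none does if $r=3$. So if $d_G(a)\le t-L$, then $d(a)\le c(t)$, and at most $\binom{t-1}{r-2}$ edges contain both $a$ and $w$.

Since $t$ is not thin, fewer than $t$ vertices have $d_G(a)\le t-L$. Thus at least $\sqrt n$ vertices of $A$ have at least $k-O(\sqrt n)$ neighbours. One of them, say $a$, has $O(\sqrt n)$ neighbours in $C$.

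Take a normal $a$–$v$ path. By rotation, each neighbour of $a$ is the head of a gap with tail in $A$. So all but $O(\sqrt n)$ gaps with tail in $A$ have their head in $\Gamma(a)\setminus C$. None of these carries an edge through $v$, since rotation would free an edge containing both ends. In particular, only $O(\sqrt n)$ gaps go from $A$ to $C$.

By (F3), every piece other than the last starts in $A$, since otherwise it could be joined to $v$. So only $O(\sqrt n)$ gaps go from $C$ to $A$. Gaps meeting $B$ carry pairs. Gaps inside $D$ carry at most $\nu=O(1)$ of the $\lambda$ edges if $r=4$, and none if $r=3$.

Finally, apply Lemma 4 to the unused edges through $v$. If $r=4$, they avoid $A$. If $r=3$, they cover $O(1)$ vertices of $A$, so by (F1) only $O(1)$ of them meet $A$. Altogether $\lambda=O(\sqrt n)$.

For $r=4$ this gives $\nu=0$. For $r=3$, (3) and (2) give $|D|-1=q=n-k-1$ and $\nu<\lambda$. Hence $k\le n/2$, and by (2) there are at most $2\nu$ adjacent pairs between $A$ and $C$. ∎

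## 6. Frozen edges

Let $x$ be a vertex such that $D=\Gamma[x]$ has size $n-k$, and put $A=V\setminus D$. Every path ending at $x$ starts in $A$.

A gap is *forward* if its tail is in $A$, so there are $k$ forward gaps. It is *backward* if its tail is in $D$ and its head is in $A$. An edge is *frozen* if every path ending at $x$ uses it. By Lemma 4, every edge that contains $x$ and meets $A$ is frozen.

**Lemma 7.** Let $P$ be a normal $u$–$x$ path.

**(a)** Let $F$ be a set of $j$ frozen edges on forward gaps. Let $\mathcal E$ consist of the edges at $u$ outside $F$, and let $J$ consist of the other $k-j$ forward gaps. Let $p$ be the first gap that carries a member of $F$ or has its head in $D$. Then $(\mathcal E,J,p)$ is admissible.

**(b)** Suppose $P$ has a backward gap, and let $g$ be the last forward gap. Then one of the following holds.

- **(i)** The triple in (a) with $F=\emptyset$ stays admissible when $g$ is removed from $J$. The resulting triple has $t=k-1$ and $p\in J$.
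- **(ii)** For some $m\in\{g,g+1\}$ with $m<n$, there is a Berge cycle on $v_1,\dots,v_m$ that retains every backward gap with its link and avoids $h_{m+1},\dots,h_{n-1}$.

In case (ii), $z=v_{m+1}$ is nonadjacent to the tail of every backward gap carrying an edge through $x$.

*Proof.* (a) Rotation shows that $I\subseteq J$. Suppose a free link joins the first vertex of a reshuffle to $v_{i+1}$, where $i\notin J$. Rotation then gives a path that starts in $D$ or omits a member of $F$. An insertion would do the same. Both are impossible.

(b) We have $p<g$. By (a), (i) can fail only if $u\in h_g$, or if a free link joins the first vertex of a reshuffle to $v_{g+1}$. These give the cycle in (ii) with $m=g$ and $m=g+1$ respectively. As there is no Hamilton cycle, $m<n$.

Suppose $l$ is backward, $x\in h_l$, and $z$ is adjacent to $v_l$. Replacing gap $l$ of the cycle by $v_l\,z\cdots x\,h_l\,v_{l+1}$ gives a Hamilton cycle. ∎

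## 7. Proof of Theorem 1 in the clique case

By Lemma 5, we may assume that Lemma 6 applies to some $v$. Suppose first that Lemma 6(a) gives a clique $D\ni v$ of size $n-k$. If $k=1$, then $H$ has a vertex of degree at most one and is contained in a hypergraph of type I. Assume $k\ge2$.

Put $A=V\setminus D$ and $C=D\setminus B$. Since $b\le s<|D|$, the set $C$ is nonempty. By (2), $\Gamma[x]=D$ for every $x\in C$. In particular $B\subseteq D$.

An *exit* is an edge meeting both $A$ and $C$. If $k\ge r$, there is an exit, because $v\in C$ is big. A vertex of $C$ is *private* if it lies in exactly one exit. Say that $x\in C$ *holds* an exit $f$ if $f$ contains $x$ or a private vertex.

**Held exits are frozen.** This is known if $x\in f$. Suppose $f$ contains a private vertex $x'\ne x$, and a path ending at $x$ omits $f$. Both vertices next to $x'$ on the path lie in $D$. Move $x'$ to the end of the path. Now $f$ is a free link at the end $x'$ that meets $A$, contrary to Lemma 4.

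On a normal path ending at $x$, a held exit therefore lies on a forward or a backward gap.

**If a held exit $f$ lies on a backward gap $l$, then Lemma 7(b)(i) holds.** Otherwise take the cycle in (ii). No two vertices of $D$ are consecutive on it, since the rest of $D$ could be inserted between them. So it passes through no private vertex. It also avoids $x$. Hence $f$ contains a vertex $x'\in D$ off the cycle. Replace gap $l$ by a route from $v_l$ through all the missing vertices, ending with $x'fv_{l+1}$. This is a Hamilton cycle, a contradiction.

Call $u\in A$ *tight* if $d(u)>\varphi(k-1)$. By Lemma 3(b), on a normal path from a tight vertex to $x$, every exit held by $x$ lies on a forward gap.

**There are at least two tight vertices.** If $k\le r$, this holds because $k-1$ is not thin.

Let $k\ge r+1$. Take an exit $f$ and $x\in f\cap C$. For each $u\in A$, Lemma 7 gives an admissible triple with $t=k-1$ in which $\mathcal E$ contains all edges at $u$ other than $f$. Summing Lemma 3(c) with $X=A$ gives
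$$d_{H-f}(w)\le c(n-k-1)+k\binom{k-2}{r-2}\qquad(w\in B).\tag{4}$$
By (1), $d(w)\le\Delta_{k-1}$. Since $k-1$ is not thin, two vertices of $A$ are tight.

**Case 1: $k\ge r+1$ and $f$ is the only exit.** In the triples just used, $B\subseteq Z-u$, so $b\le k-1$. If $b\ge1$, then $I\ne J$, and Lemma 3(b) gives $d_{H-f}(u)\le c(k-1)$ for $u\in A$. If $b=0$, the same bound holds because these edges lie inside $A$. Vertices of $C$ have degree at most $c(n-k-1)$ in $H-f$.

Extend $B$ to a $(k-1)$-subset of $D$, and form $M(k,k-1)$ with this set and $A$. By these bounds and (4), each vertex has at least as large a degree there as in $H-f$. Both tight vertices lie in $f$, so $f$ is not an edge of $M(k,k-1)$. Adding it gives a hypergraph of type III that majorises $H$.

**Case 2: otherwise.** Let $j$ be the minimum of 2 and the number of exits. Some $x\in C$ holds a set $F$ of $j$ exits, since either two exits share a vertex of $C$ or every exit contains a private vertex. Take a tight $u$ and a normal $u$–$x$ path $P$, and apply Lemma 7(a).

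If $k-j\ge r$, then $j=2$. Lemma 3(b) gives $d(u)\le c(k-2)+3\le c(k-1)$, a contradiction. So $k-j\le r-1$, and in particular $k\le r+1$.

As $d(u)\ge k$, Lemma 3(d) shows that $d(u)=k$ and that every member of $F$ contains $u$. It also shows that every forward gap carries an edge through $u$, except that gap 1 may carry a pair inside $A$. Hence $b=0$, since a universal vertex would be the head of a forward gap carrying a pair.

It suffices to show that at most $k$ edges meet $A$, for then $H$ is contained in a hypergraph of type I. If $j\le1$, then $k\le r$, and the only candidates are one exit and $A$ itself.

Let $j=2$. We show that every edge meeting $A$ contains $u$. If two exits share a vertex of $C$, the argument above, applied with that vertex as $x$, shows that both contain $u$. Any other exit is held by $x$, so it lies on a forward gap of $P$ and contains $u$.

A backward gap would carry an exit, and rotating there would give a path starting in $D$. So there is no backward gap, and $A=\{v_1,\dots,v_k\}$.

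The only remaining candidate is $e=A-u$, with $k=r+1$. If it is an edge, it is unused. Some member of $F$ lies on a gap $i<k$. If $i\ge2$, replace that member by $e$. If $i=1$, start the path with $u\,h_2\,v_2\,e\,v_3$. Either way a frozen edge is omitted, a contradiction.

## 8. The remaining case: $r=3$ and $k\ge n/5$

Here Lemma 6(b) applies to every big nonuniversal vertex, and there is at least one.

Call $u$ *high* if $d_G(u)\ge k$ or $d(u)>c(k-1)$. By (F1), a vertex that is not high lies in at most $k-2$ edges with any given universal vertex. Since $k-1$ is not thin, any $k$ vertices include two high ones.

**Lemma 8.** Let $u$ be high, let $v$ be big, and suppose they are nonadjacent. Then $d_G(u)=k-1$ and $d(u)=c(k-1)+1$. Exactly one edge $f_u$ at $u$ is not inside $\Gamma[u]$, and it contains $v$. If $k<n/2$, then $f_u$ is the first link of every normal $u$–$v$ path.

*Proof.* Put $D=\Gamma[v]$, and define $A,\lambda,\nu$ as in Lemma 6. By (3), $\lambda>\nu$. Take a normal $u$–$v$ path. The $\lambda$ edges through $v$ that meet $A$ are frozen, and each lies on a forward or a backward gap.

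Since $u$ is high, Lemma 7(b)(i) cannot hold. So those on backward gaps give distinct nonadjacent pairs in $D$. As $\lambda>\nu$, one of the edges, say $f$, lies on a forward gap.

Apply Lemma 7(a) with $F=\{f\}$. Then $d_G(u)\le k-1$. Hence $d(u)>c(k-1)$, and $d_G(u)=k-O(1)$ by (F1).

We claim that $I\ne J$. This is clear if $b\ge1$. If $b=0$, Lemma 6(b) shows that $u$ is adjacent to all but $O(\sqrt n)$ vertices of $A$. Each neighbour of $u$ is the head of a gap in $J$. So some gap in $J$ has both ends adjacent to $u$. By (F1) and normality, this gap is not in $I$.

Lemma 3(b) now gives $u\in f$ and $|\mathcal E|=c(k-1)$. Since $f$ contains both ends, it is the first or last link. If it is first, then $p=1$.

If it is last, it closes $v_1\cdots v_{n-1}$ into a cycle, on which no two neighbours of $v$ are consecutive. These $n-k-1$ neighbours lie among $v_2,\dots,v_{n-2}$. This forces $k=n/2$ and $v_2\in D$, so again $p=1$.

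In Lemma 3(a), the equality $|\mathcal E|=c(k-1)$ forces $m=0$. So $\mathcal E$ consists of all triples of $Z$ through $u$. By (F1), $\Gamma[u]=Z$. ∎

Fix a big nonuniversal $v$. Put $D=\Gamma[v]$ and $A=V\setminus D$, and take a high $u\in A$. By Lemma 8, every big vertex lies in $\Gamma(u)\cup f_u$.

**Suppose $k=n/2$.** Then $u$ is big, and every big vertex is high. By Lemma 8, the at most three big vertices outside $\Gamma(u)$ all have degree $c(k-1)+1$.

Every degree is at most $c(k-1)+k(k-2)$. For nonuniversal vertices this follows from (2). For universal vertices it follows from (F1), since each vertex of $A$ has at most $k-1$ neighbours. So $H$ is majorised by $M(k,k-1)$ plus a triple inside its part $A$, which is of type III.

**Suppose $k<n/2$.** Then $k$ is thin, so $d_k(H)\le c(k)$ and, using (2), $d_n(H)\le\Delta_k$. If at most $k$ vertices are big, then $M(k,k)$ majorises $H$. Suppose more than $k$ are big.

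By Lemma 4, no vertex of $A$ is big. So $f_u=\{u,v,v'\}$ with $v'\notin\Gamma(u)$, and the set of big vertices is exactly $\Gamma(u)\cup\{v,v'\}\subseteq D$.

Take a normal $u$–$v$ path $P$. It starts with $u\,f_u\,v'$. The heads of the other forward gaps are the vertices of $\Gamma(u)$. By rotation, these gaps carry no edge through $v$. So exactly $\lambda-1$ backward gaps carry edges through $v$.

Let $g$ be the last forward gap. The pair $uv_{g+1}$ closes a cycle as in Lemma 7(b)(ii). Thus $z=v_{g+2}$ is nonadjacent to the tails of those $\lambda-1$ gaps. It is also nonadjacent to $v'$, since otherwise
$$u\,f_u\,v\cdots z\,v'\cdots v_{g+1}\,u$$
is a Hamilton cycle.

Since $\nu\le\lambda-1$, the vertex $v'$ is one of those tails, and every nonadjacent pair in $D$ contains $z$. In particular, $h_2=\{v',v_3,v\}$ with $v_3\in A$. Also, $v'$ is the only vertex of $D-v$ lying in two of the $\lambda$ edges. So $v'$, and therefore $\Gamma(u)$, is the same for every high $u\in A$.

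Each $y\in\Gamma(u)$ is thus adjacent to two high vertices of $A$ and to all of $D\setminus\{y,z\}$. By (2), $y$ is universal. Hence $B=\Gamma(u)$.

By Lemma 6(b), $d_G(v')=|D|-1$. As $v'$ is nonadjacent to $z$, it has a neighbour $a\in A$. By normality, $a\ne u,v_3$. Among the $b+1$ pieces of $P-B$ are
$$u\,f_u\,v'\,h_2\,v_3,\qquad \text{a piece }Q\text{ ending in }a,\qquad z\cdots v.$$
Replace these three by the two Berge paths $Q\,v'\,h_2\,v_3$ and $z\cdots v\,f_u\,u$. This contradicts (F3) and completes the proof of Theorem 1. ∎

## 9. Consequences and sharpness

**Corollary 9.** Salia's conjecture holds for $r=3$ and all large $n$. It fails whenever $r\ge4$ and $n\ge2r+5$.

*Proof.* Let $r=3$. It suffices to show that every hypergraph in Theorem 1 violates one of (S1)–(S3).

Type I with $k\le2$ violates (S1). For $k\in\{3,4\}$, assume (S1), so $d_1\ge2$ and $d_2\ge3$. If $k=3$, then $d_3\le3$, and the added edges have at most one incidence outside $A$. If $k=4$, then $d_3\le3$ because $2+3+4+4>12$, and all degrees are at most $c(n-4)$. In both cases (S2) fails at $i=3$.

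Type II violates (S2) at $i=k$. Type III violates (S2) at $i=k-1$ if the added edge has at most one vertex in $A$. Otherwise it violates (S2) at $i=k$ when $k<n/2$, and (S3) when $k=n/2$.

Now let $r\ge4$. Add to $M(r+1,r)$ an edge with $r-2$ vertices in $A$ and two in $C$. The result is non-Hamiltonian, and
$$d_1=r,\qquad d_r=r+1,\qquad d_{r+2}\ge c(n-r-2),\qquad d_{n-r-1}>c(n-r-2).$$
For $n\ge2r+5$ these imply (S1)–(S3). ∎

**Proposition 10.** For all large $r$, the conclusion of Theorem 1 fails for $n\in\{2r+1,2r+2\}$.

*Proof.* Take a set $S$ of ten vertices, and arrange the other $n-10$ vertices in a circle. Take as edges $n-12$ of the circular intervals of length $r$. Add eleven edges $S\cup T_i$, where the $T_i$ are intervals of length $r-10$ laid end to end. For large $r$, the $T_i$ are distinct and wind around the circle more than four times.

There are only $n-1$ edges, so the hypergraph is non-Hamiltonian. Vertices of $S$ have degree 11, and all others have degree at least $r+2$. Thus $d_i>i$ for all $i\le r+1$. For these $n$, every hypergraph of type I, II or III has $d_i\le i$ for some $i\le r+1$. ∎

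This example satisfies the Pósa-type condition of [7], so that theorem needs an additional hypothesis at these two values of $n$. For $n\ge\max\{2r+3,n_0\}$, it follows from Theorem 1, as does the minimum degree theorem of [6].

**Proposition 11.** When $r$ is part of the input, deciding whether a sequence is $r$-Hamiltonian is coNP-hard.

*Proof.* Deza, Levin, Meesum and Onn [4] proved that it is NP-complete to decide whether $(e_1,\dots,e_N)$ is the degree sequence of a 3-graph. We may assume $\sum e_i=3k$ with $1\le k\le\binom N3$. Put $r=k+3$ and $n=\max\{2r+3,n_0,N+k\}$, and pad $e$ with zeros to length $n-k$. Let $d$ consist of $k$ entries equal to $k$, together with the entries $c(n-k-1)+e_i$. This takes polynomial time.

A hypergraph in Theorem 1 with parameter $k'$ has its $k'$th smallest degree at most $\varphi(k')$. So only type I with $k'=k$ can majorise $d$. It does so exactly when all $k$ added edges contain $A$ and their remaining triples have degree sequence $e$. Hence $d$ is $r$-Hamiltonian if and only if $e$ is not the degree sequence of a 3-graph. ∎

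Thus, unless P = NP, condition 1 of Corollary 2 has no replacement that can be checked in polynomial time uniformly in $r$.
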